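\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Flotation Rigidity from a Single Vertex]
{Flotation Rigidity from a Single Vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Dann, Herscovici, and
Myroshnychenko: two different convex polytopes in $\mathbb R^d$,
$d\ge2$, can share an oriented liquid-level function only if both
have relative density $\tfrac12$. The whole argument takes place at
one vertex of one polytope that lies outside the other.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A recurring problem in convex geometry is to recover a body from the
way a family of hyperplanes cuts it. Examples include the
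Barker--Larman problem on non-central sections \cite{BL}, solved for
polytopes by Yaskin \cite{Y}, and Ulam's floating body problem
\cite{R}. Dann, Herscovici, and Myroshnychenko \cite{DHM} recently
showed that a convex polytope can be recovered from its liquid
levels. In this note, we simplify the proof of their result.

We first recall the setting. Let $K\subset\mathbb R^d$ be a convex
body of relative density $\delta\in(0,1)$. When $K$ floats, the
fraction $\delta$ of its volume $|K|_d$ is submerged. Accordingly,
the \emph{oriented liquid-level function}
$\theta\mapsto t_K(\theta,\delta)$ is defined by
\[
\bigl|K\cap\{x: x\cdot\theta\ge t_K(\theta,\delta)\}\bigr|_d
=\delta|K|_d,
\]
and $\{x:x\cdot\theta=t_K(\theta,\delta)\}$ is the \emph{liquid
hyperplane} with normal $\theta$. At density $\tfrac12$, this function
vanishes for all origin-symmetric bodies. For polytopes, no other
density is exceptional.

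\begin{theorem}[{\cite[Theorem~1]{DHM}}]\label{main}
Suppose that full-dimensional convex polytopes
$P,Q\subset\mathbb R^d$, $d\ge2$, and densities
$\delta_1,\delta_2\in(0,1)$, not both equal to $\tfrac12$, satisfy
\[
t_P(\theta,\delta_1)=t_Q(\theta,\delta_2)
\qquad\text{for every }\theta\in\mathbb S^{d-1}.
\]
Then $P=Q$ and $\delta_1=\delta_2$.
\end{theorem}

The only earlier proof known to us is that of \cite{DHM}. It begins
with a description of the singular set of the liquid-level function.
For $d=2$, it then decomposes the flotation curve, introduces a
billiard-type map of the boundary, bounds the time an orbit can spend
between parallel sides, and transports boundary points along orbits
by Dupin's theorem. For $d\ge3$, it recovers the vertices by studying
submanifolds of the sphere that are covered by finitely many great
spheres.

We work instead at a vertex of $\operatorname{conv}(P\cup Q)$ that
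belongs to only one of the polytopes. With this choice, the normals of
the liquid hyperplanes through the vertex form the graph of a
function $g$, and it suffices to show that $g$ is odd. For $d=2$, the
two sides at the vertex determine the far end of any liquid chord
through it, so there is only one such chord. This observation replaces
the decomposition and all of the dynamics. For $d\ge3$, we show that
$g$ is affine along a line, and compute its slope at both ends. This
needs no submanifolds, and analyticity is used only at directions
where an explicit volume formula makes it evident. Dupin's theorem is
not needed in either case.

Several ingredients come from earlier work. The hyperbolas of
Lemma~\ref{chords} are classical (see, e.g.,
\cite[Section~4]{Genin}), and comparing their asymptotes is an idea
of \cite{DHM}. Lemma~\ref{crossing} is a reduced form of the
vertex-crossing argument of \cite[Lemma~1(iv)]{DHM}, which in turn
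adapts \cite{Y}. Also from \cite{DHM} are the use of
differentiability to prevent switching between linear pieces, and the
final appeal to opposite normals. No result of these papers is assumed
below.

\section{Preliminaries}

We write points of $\mathbb R^d$ as $x=(x',x_d)$ with
$x'\in\mathbb R^{d-1}$, and put $a_+=\max\{a,0\}$. The vertex set of
a polytope $P$ is $\operatorname{vert}P$, and the line containing a
segment $E$ is $\operatorname{aff}E$. For a convex body $K$, let
\[
V_K(\theta,t)=|K\cap\{x:x\cdot\theta\ge t\}|_d .
\]
We allow all normals $\theta\ne0$, so that $t_K(\cdot,\delta)$ is
positively homogeneous of degree one. Every liquid hyperplane meets
$\operatorname{int}K$.

It is standard that $V_K$ is $C^1$, with $\partial V_K/\partial t<0$,
wherever the cutting hyperplane meets $\operatorname{int}K$. To see
this, choose coordinates with $\theta_d>0$ and put
$\ell=(t-x'\cdot\theta')/\theta_d$. Such a hyperplane meets
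$\partial K$ in a set of $(d-1)$-dimensional measure zero, so Fubini's
theorem and dominated convergence give
\[
V_K=\int_{\mathbb R^{d-1}}\int_\ell^\infty
\mathbf 1_K(x',r)\,dr\,dx',
\qquad
\nabla_{\theta,t}V_K
=-\int_{\mathbb R^{d-1}}\mathbf 1_K(x',\ell)\,
\nabla_{\theta,t}\ell\,dx',
\]
and the last integral is continuous in $(\theta,t)$. By the Implicit
Function Theorem, $t_K(\cdot,\delta)$ is $C^1$ on
$\mathbb R^d\setminus\{0\}$.

We also use two classical facts. First, the tangents to a hyperbola
lie on a nondegenerate conic in the dual plane. Hence at most two of
them pass through any point, and two distinct hyperbolas have at most
four common tangents. Second, if $T$ is a $d$-simplex and the numbers
$w\cdot\theta$, $w\in\operatorname{vert}T$, are distinct, then
\begin{equation}\label{simplex}
V_T(\theta,t)=|T|_d\sum_{w\in\operatorname{vert}T}
\frac{(w\cdot\theta-t)_+^d}
{\prod_{u\in\operatorname{vert}T\setminus\{w\}}
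\bigl((w-u)\cdot\theta\bigr)};
\end{equation}
see \cite{Gerber}, or apply an affine map to \cite[Theorem~2.2]{L}.

\section{Uniqueness from a single vertex}

Let $h=t_P(\cdot,\delta_1)=t_Q(\cdot,\delta_2)$. If $P=Q$, then
clearly $\delta_1=\delta_2$. We therefore assume that $P\ne Q$, and
prove that $\delta_1=\delta_2=\tfrac12$.

Some vertex of $\operatorname{conv}(P\cup Q)$ lies outside $P\cap Q$,
since otherwise $P\cup Q\subset P\cap Q$. By symmetry, we may suppose
that it is a vertex of $P$ and does not belong to $Q$. Translate it
to the origin, and put
$W=\operatorname{vert}P\cup\operatorname{vert}Q$. The linear
functionals that are positive on $W\setminus\{0\}$ form a nonempty
open set, so one of them is injective on $W$. After a rotation,
\begin{equation}\label{heights}
\text{the numbers $w_d$, $w\in W\setminus\{0\}$, are positive and
distinct.}
\end{equation}

\begin{lemma}\label{graph}
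There is a $C^1$ function
$g:\mathbb R^{d-1}\setminus\{0\}\to\mathbb R$, positively homogeneous
of degree one, such that
\[
\operatorname{sign}h\bigl(y,g(y)+s\bigr)=\operatorname{sign}s
\qquad\text{for all $y\ne0$ and $s\in\mathbb R$}.
\]
\end{lemma}

\begin{proof}
Since $0\notin Q$, we have $c=\min_{x\in Q}x_d>0$ by \eqref{heights}.
For $s>0$, every $x\in Q$ with $x\cdot(y,r)\ge h(y,r)$ satisfies
$x\cdot(y,r+s)\ge h(y,r)+cs$. The latter inequality thus holds on a
part of $Q$ of volume at least $\delta_2|Q|_d$, whence
\[
h(y,r+s)\ge h(y,r)+cs.
\]
So $r\mapsto h(y,r)$ has derivative at least $c$, and has a unique
zero $g(y)$. The function $g$ inherits homogeneity from $h$, and is
$C^1$ by the Implicit Function Theorem.
\end{proof}

It is enough to show that
\begin{equation}\label{odd}
g(-y)=-g(y)\qquad\text{for some }y\ne0.
\end{equation}
Indeed, $\theta=(y,g(y))$ then satisfies $h(\theta)=h(-\theta)=0$.
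Each of the two half-spaces bounded by $\theta^\perp$ therefore
contains the fraction $\delta_1$ of $P$ and the fraction $\delta_2$
of $Q$, and $\delta_1=\delta_2=\tfrac12$.

\subsection{\texorpdfstring{Proof of Theorem~\ref{main} for $d=2$}
{Proof of the theorem in the plane}}

We start with the classical description of chords that cut off a
fixed area.

\begin{lemma}\label{chords}
Every sequence of liquid lines of a convex polygon, at a fixed
density, has a subsequence whose chords join two fixed sides
$E\ne F$ and for which one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item $E$ and $F$ are parallel, and the lines have a common point;
\item the lines are tangent to one hyperbola, whose asymptotes are
$\operatorname{aff}E$ and $\operatorname{aff}F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Along a subsequence, the submerged caps are bounded by closed paths
$p,v_1,\dots,v_k,q$, where $p,v_1\in E$ and $v_k,q\in F$, and only the
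chord ends $p,q$ vary. By the shoelace formula, in any affine
coordinates the quantity
\[
\det(p,v_1)+\det(v_k,q)+\det(q,p)
\]
is constant. If $E$ and $F$ are parallel, place them on $x_2=0$ and
$x_2=1$, with $p=(a,0)$ and $q=(b,1)$. Then $a+b$ is constant, so the
chords have a common midpoint. Otherwise, place $E$ and $F$ on the
axes, with $p=(a,0)$ and $q=(0,b)$. Then $ab$ is constant, and it is
nonzero because the chord lies on neither axis. The chord touches the
hyperbola $4x_1x_2=ab$ at $(\frac a2,\frac b2)$.
\end{proof}

\begin{proof}[Proof of \eqref{odd} for $d=2$]
Fix $y\in\{-1,1\}$, and let $H_s$ be the liquid line with normal
$\theta_s=(y,g(y)+s)$. These lines are distinct, and $H_0$ meets
$\partial P$ at $0$ and at exactly one other point $z$. Let $E=[0,u]$
be either side of $P$ at the origin. We claim that
\[
\text{$z$ lies on a side $F\ne E$ of $P$ that is parallel to $E$.}
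\]

Since $H_0$ meets $\operatorname{int}P$, we have $u\cdot\theta_0\ne0$.
Let $s\to0$ along a sequence of distinct numbers with the sign of
$u\cdot\theta_0$. For small $s$, the line $H_s$ meets
$\operatorname{aff}E$ only at
\[
p_s=\frac{h(\theta_s)}{u\cdot\theta_s}\,u.
\]
The coefficient tends to zero, and is positive by Lemma~\ref{graph}.
Discarding finitely many terms, we may assume that $p_s$ is in the
relative interior of $E$ and that $p_s\notin Q$.

Pass to a subsequence by applying Lemma~\ref{chords} to $P$ and then
to $Q$. The chords of $P$ now join $E$ to a fixed side $F$. Suppose
that (ii) holds for $P$. Then the lines have no common point, so (ii)
holds for $Q$ as well. The two hyperbolas have infinitely many common
tangents, and hence coincide. Comparing asymptotes, we see that $H_s$
meets a side of $Q$ contained in $\operatorname{aff}E$. This gives
$p_s\in Q$, a contradiction. Thus $F$ is parallel to $E$. The lines of
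our sequence meet $F$, and so does their limit $H_0$. As $0\notin F$,
we get $z\in F$, as claimed.

A convex polygon has at most one other side parallel to a given side.
The two choices of $E$ therefore place $z$ on two nonparallel sides
that do not depend on $y$. Hence $z$ does not depend on $y$. The
vectors $(1,g(1))$ and $(-1,g(-1))$ are both orthogonal to $z\ne0$, so
$g(-1)=-g(1)$.
\end{proof}

\subsection{\texorpdfstring{Proof of Theorem~\ref{main} for $d\ge3$}
{Proof of the theorem in higher dimensions}}

We tilt the liquid hyperplane across the origin in the same way, and
use \eqref{simplex} in place of the hyperbolas.

\begin{lemma}\label{crossing}
For every $y\ne0$, there are distinct $u,w\in W$ such that
$(w-u)\cdot(y,g(y))=0$.
\end{lemma}

\begin{proof}
Put $\theta_s=(y,g(y)+s)$, and suppose that the numbers
$w\cdot\theta_0$, $w\in W$, are distinct. Since $0\in W$, this implies
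$w\cdot\theta_0\ne0$ for $w\in W\setminus\{0\}$.

Triangulate $K\in\{P,Q\}$ without adding vertices, and sum
\eqref{simplex} over the simplices. For small $|s|$, we obtain
\begin{equation}\label{sum}
V_K(\theta_s,t)=\sum_{w\in\operatorname{vert}K}
A_{K,w}(s)\,(w\cdot\theta_s-t)_+^d,
\end{equation}
where the $A_{K,w}$ are rational functions with no pole at $s=0$.
Each term with $w\ne0$ is real analytic near $(s,t)=(0,0)$. For
$K=Q$ there are no other terms. The analytic Implicit Function Theorem
\cite{KP}, applied to $V_Q(\theta_s,t)=\delta_2|Q|_d$, thus shows that
$h(\theta_s)$ is analytic near $s=0$.

Now take $K=P$ and $t=h(\theta_s)$ in \eqref{sum}. The left-hand side
is constant and the terms with $w\ne0$ are analytic, so the remaining
term
\[
A_{P,0}(s)\,\bigl(-h(\theta_s)\bigr)_+^d
\]
is analytic near $s=0$. By Lemma~\ref{graph}, it vanishes for small
$s>0$, and hence also for small $s<0$. There $h(\theta_s)<0$, so the
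rational function $A_{P,0}$ is identically zero. However,
\[
A_{P,0}(s)=\sum_{T\ni0}
\frac{|T|_d}{\prod_{u\in\operatorname{vert}T\setminus\{0\}}
(-u\cdot\theta_0-su_d)},
\]
where $T$ runs over the simplices of $P$ at the origin. By
\eqref{heights}, every summand is positive when $s$ is sufficiently
negative, a contradiction.
\end{proof}

\begin{proof}[Proof of \eqref{odd} for $d\ge3$]
By Lemma~\ref{crossing} and \eqref{heights}, at each point $g$ agrees
with one of the finitely many linear functions
\[
y\longmapsto-\frac{(w'-u')\cdot y}{w_d-u_d},
\qquad u,w\in W,\quad u\ne w.
\]
Since $d\ge3$, we can fix linearly independent
$y,z\in\mathbb R^{d-1}$. Then $f(r)=g(z+ry)$ is differentiable on
$\mathbb R$, and its graph lies in a finite union of lines. By
continuity, the graph can pass from one line to another only at one of
their finitely many crossings. By differentiability, it cannot do so
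there either. Thus $f$ is affine. Computing its slope at both ends,
and using the homogeneity and continuity of $g$, we find
\[
g(y)=\lim_{r\to+\infty}\frac{f(r)}r
=\lim_{r\to-\infty}\frac{f(r)}r=-g(-y).
\]
This proves \eqref{odd}, and with it Theorem~\ref{main}.
\end{proof}

\end{document}
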